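# Topological complexity and the cofibre of the diagonal for two-cell complexes: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** González, Grant and Vandembroucq compared the topological complexity of a metastable two-cell complex with the LS-category of the cofibre of its diagonal. We give a short proof of their full theorem, using relative homotopy groups, one cup product computation and a stable retraction. We also settle their exceptional case when the attaching sphere has even dimension.

## 1. Introduction

Let $\alpha\colon S^q\to S^p$ be a based map, let $X=S^p\cup_\alpha e^{q+1}$, and let $C$ be the cofibre of the diagonal $X\to X\times X$. We normalize $\mathrm{TC}$ and $\mathrm{cat}$ to be $0$ on a point.

For $p\le q\le 3p-3$, Hilton's theorem [H] gives a unique $h\in\pi_q(S^{2p-1})$ such that
$$(\iota_1+\iota_2)\circ\alpha=\iota_1\circ\alpha+\iota_2\circ\alpha+[\iota_1,\iota_2]\circ h\quad\text{in }\pi_q(S^p\vee S^p).\tag{1}$$
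In this range $h$ is the Berstein–Hilton–Hopf invariant $H(\alpha)$.

**Theorem** ([GGV2, Theorem 1.1]). *Suppose that $p=q=1$ or $p\le q\le 3(p-1)$. Then $\mathrm{TC}(X)=\mathrm{cat}(C)$, except perhaps when $p$ is even and $H(\alpha)$ has order $3$. In that case $q>2p-1$ and $2\le\mathrm{cat}(C)\le\mathrm{TC}(X)\le3$.*

**Previous work.** For $(p-1)$-connected complexes, García-Calcines and Vandembroucq [GV2] proved that $\mathrm{cat}(C)\le \mathrm{TC}(X)$ if $\dim X\le p(\mathrm{TC}(X)+1)-2$. They proved the reverse inequality if $2\dim X\le p(\mathrm{cat}(C)+2)-2$, a condition that does not cover the metastable range.

The only proof of the Theorem that I know of is the one in [GGV2]. It has three main ingredients:

1. the theory of Hopf sets for sectional category from [GGV1], including a product formula evaluated by topological shuffle maps;
2. compatible cone decompositions of $X\times X$ and $C$, and a stage-by-stage comparison of liftings to two families of Ganea fibrations;
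3. a determination of the $(6p-4)$-skeleton of the fourfold join of $\Omega\big((S^p\times S^p)/\Delta\big)$.

The later study of these complexes in [GV3] builds on [GGV1, GGV2].

**What is new.** Our proof uses none of these three ingredients and no result of [GGV1, GGV2]. It rests on two observations.

- By (1), the iterated diagonal of $X$ factors through $h$ on the top cell. The product of two copies of it gives the obstructions directly, as integer multiples of $h$ and $h^2$.
- The space $X$ is a stable retract of $C$. Hence the reduced diagonals of $C$ detect these obstructions, and no cell structure on $C$ or its loop space is needed.

The resulting numerical criteria (Proposition 5) are due to [GGV1, GGV2]. Detection by reduced diagonals is the idea behind weak category [BH] and weak topological complexity [GV1, GV3].

Section 5, which is not needed for the Theorem, proves the following complement. To my knowledge it is new.

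**Addendum.** *In the exceptional case, if $q$ is even then $\mathrm{TC}(X)=\mathrm{cat}(C)=3$.*

This covers $(q,p)=(14,6)$, the first instance left open in [GGV2].

## 2. Preliminaries

Put $d=q+1=\dim X$ and $B=X\times X$. The diagonal $\Delta\subset B$ is a closed cofibration, so we take $C=B/\Delta$. Identify $B^n$ with $X^n\times X^n$, and set
$$T_n=\{(x,y)\in X^n\times X^n : x_i=y_i\text{ for some } i\}.$$
Then $(B^n,T_n)$ is the $n$-th power of the pair $(B,\Delta)$, and $B^n/T_n=C^{\wedge n}$.

The pair $(B,\Delta)$ is $(p-1)$-connected, so it is equivalent to a CW pair whose relative cells have dimension at least $p$. Therefore **$(B^n,T_n)$ and $C^{\wedge n}$ are $(np-1)$-connected.**

Besides textbook homotopy theory, we use the following standard facts.

- **(W1)** $\mathrm{cat}(C)<n$ if and only if the diagonal $C\to C^n$ is homotopic to a map into the fat wedge [CLOT, Theorem 1.55]. In that case the reduced diagonal $C\to C^{\wedge n}$ is null-homotopic.
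- **(W2)** $\mathrm{TC}(X)<n$ if and only if the diagonal $B\to B^n$ is homotopic to a map into $T_n$. This reformulation of the definition is due to Fassò; see [GV1, §1].
- **(F)** $\mathrm{TC}(X)\le2\,\mathrm{cat}(X)$. If some product of $k$ cohomology classes of $B$, each vanishing on $\Delta$, is nonzero, then $\mathrm{TC}(X)\ge k$ [F]. Such classes come from $\widetilde H^*(C)$, so also $\mathrm{cat}(C)\ge k$.

For $z\in H^*(X)$, write $\bar z=z\times1-1\times z$. This class vanishes on $\Delta$.

The first lemma is [GV2, Theorem 10(2)]. Here is a direct proof.

**Lemma 1.** *If $\mathrm{TC}(X)<n$ and $d\le np-2$, then $\mathrm{cat}(C)<n$.*

*Proof.* Let $F\colon B\times I\to B^n$ deform the diagonal into $T_n$. It sends $\Delta\times\partial I$ into $T_n$, and $\dim(\Delta\times I)\le np-1$. By connectivity and homotopy extension, we can alter $F$ relative to $B\times\partial I$ so that $F(\Delta\times I)\subset T_n$.

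Now $B\times I$ strongly deformation retracts onto $B\times1\cup\Delta\times I$, which $F$ maps into $T_n$. Restricting this deformation to $B\times 0$ and applying $F$ deforms the diagonal into $T_n$ relative to $\Delta$. This homotopy descends to a deformation of the diagonal of $C$ into the fat wedge. ∎

If $p=q$ and $\deg\alpha=\pm1$, then $X$ and $C$ are contractible and the Theorem holds. We exclude this case from now on.

**Lemma 2.** *Both $\mathrm{TC}(X)$ and $\mathrm{cat}(C)$ are at least $2$.*

*Proof.* Over a suitable field there are nonzero classes $u\in H^p(X)$ and $v\in H^d(X)$. Since $uv=0$, we have $\bar u\bar v=-u\times v\pm v\times u\ne0$. Apply (F). ∎

## 3. The range $p\le q\le 3p-3$

Here $p\ge2$ and $d\le3p-2$. Lemma 2, Lemma 1 with $n=\mathrm{TC}(X)+1\ge3$, and (F) give
$$2\le\mathrm{cat}(C)\le\mathrm{TC}(X)\le2\,\mathrm{cat}(X)\le4.\tag{2}$$

**Notation.** For $\xi\in\pi_k(Y,A)$ and $\gamma\in\pi_{N-1}(S^{k-1})$, let $\xi\circ\gamma\in\pi_N(Y,A)$ be the composite of $\xi$ with the cone on $\gamma$. We only use
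$$(N,k)=(d,2p),\quad(d+p,3p),\quad(2d,4p).$$
In each case $N\le2k-3$. By Freudenthal's theorem, $\gamma$ is then a suspension and can be identified with its class in the stable homotopy ring of spheres. In particular, $\xi\circ\gamma$ is additive in each variable.

Write $\xi\times\xi'$ for the class of the product of two maps of discs. The product of the cones on $\gamma$ and $\gamma'$ is the cone on their join, and the join represents $\pm\gamma\gamma'$. Thus
$$(\xi\circ\gamma)\times(\xi'\circ\gamma')=\pm(\xi\times\xi')\circ(\gamma\gamma').\tag{3}$$

### The diagonal of $X$

Fix $n\ge2$. Let $V\subset W\subset X^n$ be the subcomplexes of points having at most one, respectively at most two, coordinates different from the base point.

Let $S_i$ be the sphere $S^p$ in the $i$-th coordinate, with class $\iota_i\in\pi_p(V)$. For $i<j$, let $a_{ij}\in\pi_{2p}(W,V)$ be the class of the top cell of $S_i\times S_j$, so that $\partial a_{ij}=[\iota_i,\iota_j]$. Put
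$$a=\sum_{i<j}a_{ij},\qquad b=\sum_i\iota_i .$$
Let $\chi\in\pi_d(X,S^p)$ be the class of the top cell of $X$.

**Lemma 3.** *A cellular approximation $g$ to the diagonal $X\to X^n$ maps $(X,S^p)$ into $(W,V)$. Its restriction to $S^p$ represents $b$, and $g_*\chi=a\circ h$ in $\pi_d(W,V)$.*

*Proof.* The cells of $X^n$ outside $V$ have dimension at least $2p\ge p+2$. Those outside $W$ have dimension at least $3p\ge d+2$. Hence $g$ maps $(X,S^p)$ into $(W,V)$, and
$$\pi_p(V)\cong\pi_p(X^n),\qquad \pi_d(W,V)\cong\pi_d(X^n,V).$$
The first isomorphism shows that $g|S^p$ represents $b$. Since $\pi_d(V)\to\pi_d(X^n)$ is onto, the second shows that $\partial\colon\pi_d(W,V)\to\pi_q(V)$ is injective.

It therefore suffices to compare boundaries. Iterate (1), using that Whitehead products are bilinear, that $h$ is a suspension, and that $\iota_i\circ\alpha=0$ in $V$. We obtain
$$\partial(g_*\chi)=b\circ\alpha=\sum_{i<j}[\iota_i,\iota_j]\circ h=\partial(a\circ h).\qquad∎$$

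If $h=0$, Lemma 3 with $n=2$ shows that the diagonal deforms into $X\vee X$. Then $\mathrm{cat}(X)\le1$, and (2) gives $\mathrm{TC}(X)=\mathrm{cat}(C)=2$.

For the rest of this section assume $h\ne0$. Then $2p\le d\le3p-2$ and $H_p(X)=\mathbb Z$.

### Two integers

If a point of $X^n\times X^n$ has fewer than $n$ non-base coordinates in total, then $x_i=y_i=*$ for some $i$. Consequently
$$V\times V\,\cup\, W\times *\subset T_3\quad(n=3),\qquad V\times W\,\cup\, W\times V\subset T_4\quad(n=4).\tag{4}$$
So we have classes $a\times b\in\pi_{3p}(B^3,T_3)$ and $a\times a\in\pi_{4p}(B^4,T_4)$.

The group $H_p(B,\Delta)\cong\mathbb Z$ is generated by $S^p\times*$. By the Hurewicz and Künneth theorems,
$$\pi_{np}(B^n,T_n)\cong H_{np}(B^n,T_n)\cong\mathbb Z,$$
generated by the class $\varepsilon$ of the top cell of $(S^p)^n\times *$. Put
$$m=2+(-1)^p.$$

**Lemma 4.** *For $n=3$ we have $a\times b=\pm m\varepsilon$. For $n=4$ we have $a\times a=\pm2m\varepsilon$.*

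*Proof.* Let $u$ generate $H^p(X;\mathbb Z)$, and regard $\bar u$ as a class in $H^p(B,\Delta)$. Its $n$-th cross power $\theta\in H^{np}(B^n,T_n)$ takes the value $\pm1$ on $\varepsilon$. We must evaluate $\theta$ on $a\times b$ and on $a\times a$.

In homology, $a$ and $b$ come from the absolute classes $\sum_{i<j}[S_i\times S_j]$ and $\sum_i[S_i]$. So we may replace $\theta$ by its image
$$(u_1-u_1')(u_2-u_2')\cdots(u_n-u_n')\in H^{np}(X^n\times X^n),$$
where primes refer to the second copy of $X^n$.

Only monomials with exactly two unprimed factors contribute. Up to a common sign, each contributes $(-1)^{pt}$, where $t$ counts the pairs in which a primed factor precedes an unprimed one.

For $n=3$ the values of $t$ are $0,1,2$, and the sum is $m$. For $n=4$ they are $0,1,2,2,3,4$, and the sum is $2m$. ∎

### The obstructions and their detection

**Proposition 5.**

- **(a)** *If $2mh^2=0$, then $\mathrm{TC}(X)\le3$.*
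- **(b)** *If $mh\neq0$, then $\mathrm{cat}(C)\ge3$. If $2mh^2\ne0$, then $\mathrm{cat}(C)\ge4$.*

*Proof.* For $n=3,4$, define a subcomplex $Z=Z'\cup e^N$ of $B$ and a stable class $\gamma$ as follows.

| $n$ | $Z$ | $Z'$ | $N$ | $\gamma$ |
|---|---|---|---|---|
| $3$ | $X\times S^p$ | $S^p\times S^p\,\cup\, X\times *$ | $d+p$ | $mh$ |
| $4$ | $X\times X$ | $S^p\times X\,\cup\, X\times S^p$ | $2d$ | $2mh^2$ |

Since $2p\le d\le3p-2$, both rows satisfy
$$\dim Z'\le np-2,\qquad N+2\le(n-1)p+d.\tag{5}$$

The map $f=g\times g\colon B\to B^n$ is homotopic to the diagonal, and $f(Z')\subset T_n$ by (4). By Lemma 3, it carries the top cell of $Z$ to $(a\circ h)\times b$ if $n=3$, and to $(a\circ h)\times(a\circ h)$ if $n=4$. By (3) and Lemma 4, in both cases
$$f_*[e^N]=\pm\,\varepsilon\circ\gamma\quad\text{in }\pi_N(B^n,T_n).\tag{6}$$

(a) Take $n=4$, so that $Z=B$. If $\gamma=0$, then (6) shows that $f$ deforms into $T_4$ relative to $Z'$. Apply (W2).

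(b) Suppose $\mathrm{cat}(C)<n$. We show that $\gamma=0$. The composite
$$Z\xrightarrow{f}B^n\to B^n/T_n=C^{\wedge n}$$
factors up to homotopy through the reduced diagonal of $C$, so it is null-homotopic by (W1). By (6), it is also homotopic to the collapse $Z\to Z/Z'=S^N$ followed by
$$S^N\xrightarrow{\ \pm\gamma\ }S^{np}\hookrightarrow X^{\wedge n}\xrightarrow{\ j^{\wedge n}\ }C^{\wedge n},\qquad\text{where } j(x)=[x,*].\tag{7}$$
In the Puppe sequence
$$[\Sigma Z',C^{\wedge n}]\to\pi_N(C^{\wedge n})\to[Z,C^{\wedge n}],$$
the first term vanishes by (5), because $C^{\wedge n}$ is $(np-1)$-connected. Hence (7) is null-homotopic.

The stable map $\mathrm{pr}_1-\mathrm{pr}_2\colon B\to X$ vanishes on $\Delta$, so it factors through a stable map $r\colon C\to X$. Restriction to $X\times *$ shows that $rj=\mathrm{id}_X$. Composing (7) with $r^{\wedge n}$, we find that
$$S^N\xrightarrow{\gamma}S^{np}\hookrightarrow X^{\wedge n}$$
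is stably null. The cells of $X^{\wedge n}$ outside $S^{np}$ have dimension at least $(n-1)p+d\ge N+2$. So the inclusion of $S^{np}$ is injective on the $N$-th stable homotopy group, and $\gamma=0$. ∎

### Proof of the Theorem for $p\le q\le3p-3$

The case $h=0$ was treated above. For $h\ne0$, combine Proposition 5 with (2).

- If $2mh^2\ne0$, then $\mathrm{cat}(C)=\mathrm{TC}(X)=4$.
- If $2mh^2=0$ and $mh\ne0$, then $\mathrm{cat}(C)=\mathrm{TC}(X)=3$.
- If $mh=0$, then $m=3$, so $p$ is even and $h$ has order $3$. This forces $q>2p-1$, since $\pi_{2p-1}(S^{2p-1})$ is torsion-free. Also $2mh^2=0$, so $2\le\mathrm{cat}(C)\le\mathrm{TC}(X)\le3$. ∎

## 4. The case $p=q=1$

Let $\ell=|\deg\alpha|$. The case $\ell=1$ was settled in Section 2.

**The case $\ell=0$.** We may take $X=S^1\vee S^2$. This is a suspension, so there is a homotopy $g_t$ from the diagonal $X\to X^3$ to a map into $V=X\vee X\vee X$. Then $g_t\times g_t$ deforms the diagonal of $B$ into $V\times V\subset T_3$. It keeps $\Delta$ inside $\Delta^3$, so it descends to $C$. Thus both invariants are at most $2$, and they equal $2$ by Lemma 2.

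**The case $\ell=2$.** Here $X\simeq\mathbb RP^2$, and $\mathrm{TC}(\mathbb RP^2)=3$ by [FTY]. Lemma 1 with $n=4$ gives $\mathrm{cat}(C)\le3$. For the generator $u$ of $H^1(X;\mathbb Z/2)$, we have $\bar u^3=u^2\times u+u\times u^2\ne0$. So $\mathrm{cat}(C)=3$.

**The case $\ell\ge3$.** As in [GGV2], we use the category weight argument of Fadell and Husseini [FH], which we spell out. Take coefficients in $\mathbb Z/\ell$, with Bockstein $\beta$. If $u$ generates $H^1(X)$, then $v=\beta u$ generates $H^2(X)$. Choose $w\in H^1(C)$ pulling back to $\bar u$. Then $(\beta w)^2$ pulls back to $\bar v^2=-2\,v\times v\neq0$.

Let $U$ and $U'$ be open sets that are contractible in $C$. By Mayer–Vietoris, the restriction of $w$ to $U\cup U'$ comes from $H^0(U\cap U')$. It therefore lifts to an integral class, so $\beta w$ vanishes on $U\cup U'$.

If $\mathrm{cat}(C)\le3$, then two such unions cover $C$, which forces $(\beta w)^2=0$. Hence $\mathrm{cat}(C)\ge4$. Lemma 1 with $n=4$ now rules out $\mathrm{TC}(X)\le3$, so $\mathrm{TC}(X)=4$ by (F). Lemma 1 with $n=5$ gives $\mathrm{cat}(C)=4$.

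This completes the proof of the Theorem. ∎

## 5. Proof of the Addendum

We are in the setting of Section 3, with $d$ odd and $2h\ne0$. By the Theorem, it suffices to show that $\mathrm{cat}(C)\ge3$.

For stable maps $\phi\colon Y\to E$ and $\psi\colon Y\to E'$, let $\phi\psi\colon Y\to E\wedge E'$ be the reduced diagonal of $Y$ followed by $\phi\wedge\psi$. This product is natural, bilinear and associative.

Let $x,y\colon B\to X$ be the projections, and let $x',y'\colon B\to S^d$ be their composites with the collapse $X\to S^d$. Both $x-y$ and $x'-y'$ factor stably through $C$. By (W1), it is enough to show that
$$P=(x-y)(x-y)(x'-y')\colon B\to X\wedge X\wedge S^d$$
is nonzero.

Every map $X\to X\wedge S^d$ is null for dimension reasons. So any monomial containing both $x$ and $x'$, or both $y$ and $y'$, vanishes. This leaves $P=yyx'-xxy'$.

By Lemma 3 with $n=2$, the reduced diagonal of $X$ is the collapse $X\to S^d$ followed by
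$$\kappa\colon S^d\xrightarrow{h}S^{2p}\hookrightarrow X\wedge X.$$
The product $c=x'y'$ is the collapse of $B$ onto its top cell $S^{2d}$. Since $d$ is odd, $y'x'=-c$. Hence
$$P=(\kappa\wedge1)\circ(y'x'-x'y')=-2(\kappa\wedge1)\circ c .$$

The collapsed subcomplex of $B$ has dimension $p+d$, so its suspension has dimension at most $2p+d-1$. The target of $P$ is $(2p+d-1)$-connected. By the Puppe sequence, $P=0$ would therefore imply that $2\kappa=0$ stably. The cells of $X\wedge X$ outside $S^{2p}$ have dimension at least $d+2$, so this would give $2h=0$, a contradiction. ∎

**Example.** Let $\gamma\in\pi_{14}(S^{11})$ have order $3$, and let $\alpha=[\iota,\iota]\circ\gamma\in\pi_{14}(S^6)$. Then $h=\pm2\gamma$ has order $3$, and $\mathrm{TC}(X)=\mathrm{cat}(C)=3$.

When $p$ is even, $q$ is odd and $h$ has order $3$, we obtain the bounds in the Theorem and, like [GGV2], do not decide equality.
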